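\documentclass[11pt,twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Wg}{W_{\mathrm g}}
\newcommand{\Qg}{Q_{\mathrm g}}

\begin{document}

\thispagestyle{plain}

\begin{center} {\Large \bf
\begin{tabular}{c}
Nonnegative gauge-independent Husimi functions\\
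in non-uniform electro-magnetic fields
\end{tabular}
} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A nonnegative gauge-independent Husimi function of a charged quantum particle is constructed
by convolving the Stratonovich-Wigner function with an explicit non-Gaussian probability density.
Its dequantizer and quantizer are found, its exact evolution equation is derived, and the classical
limit is proved uniformly in the state. The momentum variance of the smoothing reaches the lower
bound imposed by positivity up to a relative error $O(\hbar^{1/2})$.
It is also shown that no Gaussian smoothing is nonnegative for all states unless the magnetic field
is uniform. Smoothing with rapidly decreasing, stretched-exponential or exponential momentum tails
can give positivity exactly when the field is, respectively, smooth, Gevrey or analytic with
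uniform bounds.
\end{abstract}

\section{Introduction}

A description of quantum states by distributions on the phase space is most useful when the
distribution is a true probability density, determines the state, and obeys a closed kinetic equation.
The Wigner function \cite{Wigner} has the last two properties. In the absence of a magnetic field
the Husimi function \cite{Husimi},
\be \label{Qdef}
Q(\q,\p)=\frac{\langle\alpha|\hat\rho|\alpha\rangle}{(2\pi\hbar)^3},\qquad
\alpha(\x)=\Big(\frac{\lambda}{\pi\hbar}\Big)^{3/4}
\exp\Big[-\frac{\lambda}{2\hbar}(\x-\q)^2+\frac{\rmi}{\hbar}\p(\x-\q)\Big],
\ee
has all three. Here $\hat\rho$ is the density matrix and $\lambda>0$.
The function (\ref{Qdef}) is nonnegative because it is a transition probability. It inherits an
inversion formula and an evolution equation because it is also a Gaussian convolution of the
Wigner function. Nonnegative convolutions are well understood in this case \cite{Cartwright,Werner}.

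Let now a spinless particle of mass $m$ and charge $e$ move in a field with potentials
$\A$, $\varphi$ and strengths $\E$, $\B$. Its Hamiltonian is
\be \label{Ham}
\hat H=\frac{\hat{\boldsymbol\pi}^2}{2m}+e\varphi,\qquad
\hat{\boldsymbol\pi}=-\rmi\hbar\nabla-\frac ec\A .
\ee
We always take $\A$ to be continuously differentiable, and for two points $\x,\y$ we write
$\X=(\x+\y)/2$, $\bu=\x-\y$. The circulation
\be \label{Gamma}
\Gamma(\x,\y)=\frac{e}{\hbar c}\,\bu\int_{-1/2}^{1/2}\A(\X+\tau\bu)\,d\tau
\ee
changes under a gauge transformation in the same way as the phase of $\langle\x|\hat\rho|\y\rangle$.
Hence the Wigner function of Stratonovich \cite{Strat},
\be \label{Wg}
\Wg(\q,\p)=\int\frac{d^3u}{(2\pi\hbar)^3}\,\rme^{-\rmi\p\bu/\hbar}\,w(\q,\bu),\qquad
w(\X,\bu)=\rme^{-\rmi\Gamma(\x,\y)}\langle\x|\hat\rho|\y\rangle ,
\ee
does not depend on the gauge. Its argument $\p$ is the kinetic momentum. The evolution equation
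for $\Wg$ was found in \cite{Serimaa}, and the associated calculus was developed in \cite{MP}.
Recent applications to kinetic theory are given in \cite{GM,CY}, and gauge-independent tomograms
were discussed in \cite{KM}.

Korennoy \cite{Kor} introduced the gauge-independent Husimi function
\be \label{Qg}
\Qg=\mathcal S\,\Wg,\qquad
\mathcal S=\exp\Big(\frac{\hbar}{4\lambda}\partial_\q^2+\frac{\lambda\hbar}{4}\partial_\p^2\Big),
\ee
and obtained its dequantizer, quantizer and evolution equation. This function is real, but we shall
see that it takes negative values for some states whenever $\B\not\equiv0$. A second function
proposed in \cite{Kor} is nonnegative. It is the function (\ref{Qdef}) in the gauge $\x\A(\x)=0$,
so it depends on a choice of origin, and its argument is not the kinetic momentum.

M\u{a}ntoiu, Purice and Richard \cite{MPR1,MPR2} had earlier defined a nonnegative gauge-independent
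Husimi function by means of magnetic coherent states. For a uniform field it is a convolution of $\Wg$.
In general it is related to $\Wg$ by a kernel that depends on the position through magnetic
fluxes, and to our knowledge neither an inversion formula nor a closed evolution equation is known
for it. The recent work \cite{CS} uses ordinary coherent states with the momentum shifted by
the value of the vector potential at their centre. That function is nonnegative, but it is not invariant under
general gauge transformations.

The purpose of the present work is to obtain, in a non-uniform field, a gauge-independent function of
the position and the kinetic momentum that has all three properties listed above. We also determine
how small the variance of the required smoothing can be, and how fast its tails can decay.

\section{Nonnegative gauge-independent Husimi function}

Let $G(\q,\p)$ be a real integrable function with unit integral. We call $G$ {\it admissible} if the
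convolution $G*\Wg$ is nonnegative for every state. For a pure state $\psi\in C_0^\infty$,
substitution of (\ref{Wg}) gives $G*\Wg=\langle\psi|\hat U(\q,\p)|\psi\rangle$ with the dequantizer
\be \label{Ugen}
\langle\x|\hat U(\q,\p)|\y\rangle=\frac{\rme^{\rmi\p\bu/\hbar+\rmi\Gamma(\x,\y)}}{(2\pi\hbar)^3}
\int G(\q-\X,\p')\,\rme^{-\rmi\p'\bu/\hbar}\,d^3p' .
\ee
In this section we keep the position smoothing of (\ref{Qg}) and put
\be \label{Gprod}
G=\Big(\frac{\lambda}{\pi\hbar}\Big)^{3/2}\rme^{-\lambda\q^2/\hbar}g(\p),\qquad
\check g(\bu)\equiv\int g(\p)\rme^{-\rmi\p\bu/\hbar}d^3p=\rme^{-\lambda\bu^2/4\hbar}\kappa(\bu),
\ee
where $\kappa(0)=1$. Then (\ref{Ugen}) becomes
\be \label{Uk}
\langle\x|\hat U(\q,\p)|\y\rangle=(2\pi\hbar)^{-3}\,\alpha(\x)\overline{\alpha(\y)}\;
\kappa(\x-\y)\,\rme^{\rmi\Gamma(\x,\y)} .
\ee

For a continuous kernel we write $K\succeq0$ if $\langle\psi|K|\psi\rangle\ge0$ for all
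$\psi\in C_0^\infty$, or equivalently if all finite matrices $K(\x_i,\x_j)$ are positive semidefinite.
Products of kernels are understood pointwise. By Schur's theorem, a product of two such kernels is
again $\succeq0$. Since $\alpha$ has no zeros, (\ref{Gprod}) is admissible if and only if
\be \label{crit}
\kappa(\x-\y)\,\rme^{\rmi\Gamma(\x,\y)}\succeq0 .
\ee
Indeed, (\ref{crit}) implies $|\kappa|\le1$, so that $\hat U$ is a positive Hilbert-Schmidt operator,
and the equality $G*\Wg=\Tr\,\hat\rho\hat U$ extends to all states by continuity.

By Stokes' theorem,
\be \label{Phi}
\Phi(\x,\y,\z)\equiv\Gamma(\x,\y)+\Gamma(\y,\z)+\Gamma(\z,\x)
=\frac{e}{2\hbar c}\,\overline\B\,\big[(\y-\z)\times(\x-\z)\big],
\ee
where $\overline\B$ is the mean of $\B$ over the triangle with vertices $\x,\y,\z$.
For $\kappa=1$ the $3\times3$ matrix of the kernel (\ref{crit}) at these points has determinant
$2\cos\Phi-2$. It is negative for a suitable small triangle near any point where $\B\ne0$.
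Thus {\it the function $\Qg$ is nonnegative for all states only if $\B\equiv0$.}

We now construct a function $\kappa$ without zeros that satisfies (\ref{crit}).
The regularity of the field will be measured with a sequence $\mu_n$ such that
\be \label{mu}
\mu_0=\mu_1=1,\qquad 0\le\mu_{n+n'}\le\mu_n\mu_{n'},\qquad \mu_7>0 .
\ee
Choose a positive number $B_*\ge\sup|\B|$ and set
\be \label{eps}
\ell=\Big(\frac{\hbar c}{|e|B_*}\Big)^{1/2},\qquad
\varepsilon=\frac1{B_*}\sum_{\beta\ne0}\frac{\mu_{|\beta|}\,\ell^{|\beta|}}{\beta!}\,
\sup|\partial^\beta\B| .
\ee
The sum runs over multi-indices with $\mu_{|\beta|}>0$, and these derivatives are assumed continuous.
The number $\varepsilon$ measures the variation of the field over the magnetic length $\ell$.
Further, let
\be \label{M}
M(t)=\sum_{n\ge0}\frac{\mu_nt^n}{n!},\qquad
\Omega(\bk)=\int\frac{d^3k'}{M\big(\frac13\sqrt{\bk^2+\bk'^2}\big)} .
\ee
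Let $\omega(\bk)$ be a radial probability density such that $\ln\omega$ is Lipschitz and
$\Omega/\omega$ is bounded, and let $\check\omega(\bu)=\int\omega\,\rme^{-\rmi\bk\bu}d^3k$.
One may always take $\omega$ proportional to $\Omega$. Indeed, $\Omega$ is integrable because $\mu_7>0$,
and $\ln\Omega$ is Lipschitz because $0\le M'\le M$.

{\it There is a constant $C_0$, depending only on $\mu$ and $\omega$, such that for
$C_0\varepsilon\le\eta<1$ the function
\be \label{kappa}
\kappa(\bu)=\rme^{-\bu^2/4\ell^2}\,\frac{1-\eta}{1-\eta\,\check\omega(\bu/\ell)}
\ee
satisfies} (\ref{crit}).

This statement requires no smallness of the field or of $\hbar$. If $\varepsilon$ is finite for one value of
$B_*$, it tends to zero as $B_*$ grows. The basic example is a field that is bounded together with its
derivatives up to order nine. We then take $\mu_n=1$ for $n\le9$ and $\mu_n=0$ otherwise,
so that $\Omega\le C(1+\bk^2)^{-3}$, and we choose
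\be \label{example}
\omega(\bk)=\frac{4}{\pi^2(1+\bk^2)^3},\qquad
\kappa(\bu)=\frac{(1-\eta)\,\rme^{-r^2/4}}{1-\eta(1+r)\rme^{-r}},\qquad r=\frac{|\bu|}{\ell}.
\ee

For the proof we take $\ell$ as the unit of length and write $\bb=e\ell^2\B/\hbar c$. Then $|\bb|\le1$ and
$\sum_{\beta\ne0}\mu_{|\beta|}\sup|\partial^\beta\bb|/\beta!=\varepsilon$. In particular, the Lipschitz
constant of $\bb$ is at most $\varepsilon$. We first show that the kernel
$K_0=\rme^{-\bu^2/4+\rmi\Gamma(\x,\y)}$ is positive up to an error of order $\varepsilon$.
Then we remove this error by summing a geometric series.

We use the magnetic coherent states of \cite{MPR1},
\be \label{phi}
\phi_\ba(\x)=(2\pi)^{-3/4}\,\rme^{-(\x-\ba)^2/4+\rmi\Gamma(\x,\ba)},\qquad
\phi_{\ba\bk}(\x)=\rme^{\rmi\bk\x}\phi_\ba(\x).
\ee
By Plancherel's theorem they resolve the identity with the measure $d^3a\,d^3k/(2\pi)^3$. Define
\be \label{LN}
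\Lambda=\int\phi_\z(\x)\overline{\phi_\z(\y)}\,d^3z,\qquad
N=\int\phi_\z(\x)\overline{\phi_\z(\y)}\;\rme^{-(\bu^2-|\bu\times\bb(\z)|^2)/8}\,d^3z .
\ee
Then $|\Lambda|\le1$ and
\be \label{form}
\langle\psi|\check\omega\Lambda|\psi\rangle=\int\omega(\bk)\,|\langle\phi_{\ba\bk}|\psi\rangle|^2\,d^3a\,d^3k .
\ee
Since $|\bb|\le1$, the last factor in $N$ is the Fourier transform of a centred, possibly degenerate,
Gaussian probability measure $\gamma_\z$ with $\int\bk^2d\gamma_\z\le3/4$.
The form of $\check\omega N$ is therefore given by (\ref{form}) with $\omega*\gamma_\ba$ in place of $\omega$.
If $L$ is the Lipschitz constant of $\ln\omega$, Jensen's inequality gives
$\omega*\gamma_\ba\ge\rme^{-L}\omega$. Hence
\be \label{Nlow}
N\succeq0,\qquad \check\omega N\succeq\rme^{-L}\,\check\omega\Lambda .
\ee

Next we compute $\mathcal E=K_0-N$. Let $\overline\bb$ be the mean of $\bb$ over the triangle $\x,\y,\z$, and put
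\begin{align*}
S_0&=\tfrac18|\bu\times\bb(\X)|^2-\tfrac{\rmi}{2}(\X-\z)\big[\bu\times\bb(\X)\big],\\
S_1&=\tfrac18|\bu\times\bb(\z)|^2-\tfrac{\rmi}{2}(\X-\z)\big[\bu\times\overline\bb\big].
\end{align*}
The second term of $S_1$ equals $-\rmi\Phi(\x,\y,\z)$. We have
\[
\phi_\z(\x)\overline{\phi_\z(\y)}
=(2\pi)^{-3/2}\,\rme^{-(\X-\z)^2/2-\bu^2/8+\rmi\Gamma(\x,\y)-\rmi\Phi(\x,\y,\z)},
\]
and Gaussian integration gives $(2\pi)^{-3/2}\int\rme^{-(\X-\z)^2/2+S_0}d^3z=1$. Therefore
\be \label{Err}
\mathcal E(\x,\y)=\frac{\rme^{\rmi\Gamma(\x,\y)}}{(2\pi)^{3/2}}
\int\rme^{-\bu^2/4-(\X-\z)^2/2}\,\big(\rme^{S_0}-\rme^{S_1}\big)\,d^3z .
\ee
This kernel defines a bounded operator, since $|\mathcal E|\le2\rme^{-\bu^2/8}$. We estimate it through
its matrix elements between the states (\ref{phi}), as is done for magnetic Gabor frames in \cite{CHP}.
Using (\ref{Phi}) twice, we find
\be \label{matr}
\langle\phi_{\ba\bk}|\mathcal E|\phi_{\ba'\bk'}\rangle=\frac{\rme^{\rmi\Gamma(\ba,\ba')}}{(2\pi)^3}
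\int\rme^{-\rmi\bk\x+\rmi\bk'\y}\,F\;d^3x\,d^3y\,d^3z,
\ee
where $F=\rme^{S+S_0}-\rme^{S+S_1}$ and
\[
S=-\frac{(\x-\ba)^2+(\y-\ba')^2+\bu^2}{4}-\frac{(\X-\z)^2}{2}
+\rmi\Phi(\ba,\x,\y)+\rmi\Phi(\ba,\y,\ba').
\]

To control all derivatives of $F$ at once, we introduce the pointwise quantities
\[
\|f\|=\sum_\beta\frac{\mu_{|\beta|}}{\beta!}\,|\partial^\beta f|,\qquad \|f\|'=\|f\|-|f| ,
\]
where the derivatives act on the six variables $(\x,\y)$ at fixed $\ba,\ba',\z$.
The Leibniz rule and (\ref{mu}) give $\|f_1f_2\|\le\|f_1\|\,\|f_2\|$. Separating from $f$ its value
at the given point and expanding the exponential, we get
$\|\rme^f\|\le\exp(\mathrm{Re}f+\|f\|')$. Since
$F=(S_0-S_1)\int_0^1\rme^{S+tS_0+(1-t)S_1}dt$, it follows that
\be \label{Fbound}
\|F\|\le\|S_0-S_1\|\,\max_{j=0,1}\exp\big(\mathrm{Re}(S+S_j)+\|S+S_j\|'\big).
\ee

Put $R^2=(\x-\ba)^2+(\y-\ba')^2+\bu^2+(\X-\z)^2$. All distances between the points
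$\x,\y,\z,\ba,\ba'$ are at most $2R$. From $|\bb|\le1$ we get
\[
\mathrm{Re}(S+S_j)\le-R^2/8 .
\]
Each term of $S+S_j$ is a quadratic form in the differences of these five points, multiplied by at most two
field factors. A field factor is a component of $\bb(s\x+s'\y+\mathrm{const})$ with $s,s'\ge0$,
$s+s'\le1$, or an average of such components. By the binomial formula every field factor $f$ obeys
$|f|\le1$ and $\|f\|'\le\varepsilon$. Every quadratic form $f$ that occurs obeys $|f|\le CR^2$ and
$\|f\|'\le C(1+R)$. Here and up to (\ref{decay}), $C$ denotes numerical constants.
Moreover, each term of $S_0-S_1$ contains one of the differences $\bb(\X)-\bb(\z)$ and
$\bb(\X)-\overline\bb$, whose components obey $\|f\|\le2\varepsilon(1+R)$.
For $\varepsilon\le1$ we thus have
\[
\|S+S_j\|'\le C(1+R+\varepsilon R^2),\qquad \|S_0-S_1\|\le C\varepsilon(1+R)^3 .
\]
By (\ref{Fbound}) there is a numerical $\varepsilon_0>0$ such that
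$\|F\|\le C\varepsilon\,\rme^{-R^2/16}$ for $\varepsilon\le\varepsilon_0$. Since $R^2\ge(\ba-\ba')^2/3$,
\[
\int\|F\|\,d^3x\,d^3y\,d^3z\le C\varepsilon\,\rme^{-(\ba-\ba')^2/96}.
\]

One of the six components of $(\bk,\bk')$ has modulus at least $\frac13\sqrt{\bk^2+\bk'^2}$.
We integrate (\ref{matr}) by parts $n$ times in the corresponding variable, take the modulus,
multiply by $\mu_n/n!$ and sum over $n$. This gives
\be \label{decay}
|\langle\phi_{\ba\bk}|\mathcal E|\phi_{\ba'\bk'}\rangle|\le
\frac{C\varepsilon\,\rme^{-(\ba-\ba')^2/96}}{M\big(\frac13\sqrt{\bk^2+\bk'^2}\big)} .
\ee
Now insert the resolution of the identity on both sides of $\mathcal E$ in
$\langle\psi|\mathcal E|\psi\rangle$, and bound the product of the two amplitudes
$\langle\phi_{\ba\bk}|\psi\rangle$ by half the sum of their squared moduli. The right side of (\ref{decay})
is symmetric in $(\ba,\bk)$ and $(\ba',\bk')$, and its integral over $\ba',\bk'$ is a constant times
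$\varepsilon\,\Omega(\bk)$. By (\ref{form}) and the boundedness of $\Omega/\omega$,
\be \label{K0low}
K_0\succeq N-C_1\varepsilon\,\check\omega\Lambda ,
\ee
where $C_1$ depends only on $\mu$ and $\omega$.

Finally, multiply (\ref{K0low}) by the kernel $\eta^n\check\omega^n\succeq0$ and sum over $n\ge0$.
For $n=0$ we use the first inequality in (\ref{Nlow}), and for $n\ge1$ the second one.
The series converge uniformly, and we obtain
\be \label{sum}
\frac{K_0}{1-\eta\check\omega}\;\succeq\;
\big(\rme^{-L}\eta-C_1\varepsilon\big)\sum_{n\ge1}\eta^{n-1}\check\omega^n\Lambda .
\ee
With $C_0=\max(\rme^LC_1,\,1/\varepsilon_0)$ the right side is $\succeq0$. This proves (\ref{crit}) for the
function (\ref{kappa}).

We return to the original units and denote the resulting function by
\be \label{Qplus}
Q_+=G*\Wg=\kappa(\rmi\hbar\partial_\p)\,\Qg .
\ee
Its dequantizer is the positive operator (\ref{Uk}). The kernel complex conjugate to (\ref{crit}) is
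$\succeq0$ and equals one on the diagonal. It can therefore be written as
$\sum_jf_j(\x)\overline{f_j(\y)}$ with $\sum_j|f_j|^2=1$. It follows that
\be \label{sigma}
\langle\x|\hat\sigma|\y\rangle=\kappa(\x-\y)\,\rme^{-\rmi\Gamma(\x,\y)}\langle\x|\hat\rho|\y\rangle
\ee
defines a gauge-independent density matrix $\hat\sigma=\sum_jf_j\hat\rho\bar f_j$. By (\ref{Uk}), $Q_+$ is the
ordinary Husimi function (\ref{Qdef}) of $\hat\sigma$. In particular,
\be
0\le Q_+\le(2\pi\hbar)^{-3},\qquad \int Q_+\,d^3q\,d^3p=1 .
\ee
The definition singles out no origin and no direction. For a uniform field one may take $\eta=0$.
For $\B=0$ the further limit $B_*\to0$ gives back (\ref{Qdef}).

The characteristic function of $Q_+$ is
\be \label{char}
\int Q_+\,\rme^{\rmi(\bv\q+\bu\p)/\hbar}\,d^3q\,d^3p
=\rme^{-\frac{\bv^2}{4\hbar\lambda}-\frac{\lambda\bu^2}{4\hbar}}\,\kappa(\bu)
\int\rme^{\rmi\bv\X/\hbar}\,w(\X,\bu)\,d^3X .
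\ee
Since $\kappa>0$ everywhere, this relation can be inverted. We get
$\hat\rho=\int\hat D(\q,\p)Q_+\,d^3q\,d^3p$ with the quantizer
\be \label{quant}
\langle\x|\hat D(\q,\p)|\y\rangle=\frac{\rme^{\rmi\Gamma(\x,\y)}}{\kappa(\bu)}\int\frac{d^3v}{(2\pi\hbar)^3}
\exp\Big[\frac{\lambda\bu^2}{4\hbar}+\frac{\bv^2}{4\hbar\lambda}
+\frac{\rmi}{\hbar}\bv(\q-\X)+\frac{\rmi}{\hbar}\p\bu\Big].
\ee
The absolutely convergent integrals over $\q,\p$ are performed first. The remaining integral over $\bv$
is then an $L^2$ Fourier integral for almost every $\bu$. In this sense the inversion holds for every state.

The last integral in (\ref{char}) equals
$\Tr\,\hat\rho\exp[\rmi(\bv\hat\q+\bu\hat{\boldsymbol\pi})/\hbar]$. Expansion of (\ref{kappa}) in powers of
$\eta$ shows that $g$ is a probability density. It is the convolution of a Gaussian with the
distribution $(1-\eta)\sum_{n\ge0}\eta^n\omega^{*n}$ of the variable $\bk=\ell\p/\hbar$.
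Thus $Q_+$ describes a joint measurement of the position and the kinetic momentum with an additive,
unbiased noise that does not depend on the state. For the example (\ref{example}) the variance of each
momentum component of this noise is
\be \label{var}
\frac{\hbar\lambda}{2}+\frac{\hbar|e|B_*}{2c}\,\frac{1+\eta}{1-\eta}.
\ee

\section{Evolution equation for the nonnegative Husimi function}

Let the potentials be smooth functions of $\q$ and $t$, and let $\hat\rho(t)$ be a weakly continuous family
of density matrices solving the von Neumann equation. On the time interval considered, assume that
$\E$ and $\B$ are bounded together with their spatial derivatives up to order nine.
We use (\ref{example}) with constants $B_*$ and $\eta$ that satisfy the conditions of the previous section at all
these times.

The equation of \cite{Serimaa} for the function (\ref{Wg}) can be written as
\be \label{eqW}
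\Big\{\partial_t+\frac1m(\p+\triangle\tilde\p)\Big(\partial_\q+\frac ec\,\tilde\B\times\partial_\p\Big)
+e\tilde\E\,\partial_\p\Big\}\Wg=0,
\ee
where, with $\hat\bu=\rmi\hbar\partial_\p$,
\begin{gather*}
\tilde\E=\int_{-1/2}^{1/2}\E(\q+\tau\hat\bu,t)\,d\tau,\qquad
\tilde\B=\int_{-1/2}^{1/2}\B(\q+\tau\hat\bu,t)\,d\tau,\\
\triangle\tilde\p=\frac ec\,\hat\bu\times\int_{-1/2}^{1/2}\B(\q+\tau\hat\bu,t)\,\tau\,d\tau .
\end{gather*}
On the function $w(\q,\bu)$ the operator $\hat\bu$ acts as multiplication by $\bu$, and $\p$ acts as
$-\rmi\hbar\partial_\bu$. This gives (\ref{eqW}) a meaning in the sense of distributions.

Conjugation by $\mathcal S$ leads to the correspondence rules used in \cite{Kor}. It replaces $\p$ by
$\p+\frac{\hbar\lambda}{2}\partial_\p$, and it replaces each field operator $\tilde f$ by
$[\tilde f]_Q=\mathcal S\tilde f\mathcal S^{-1}$. The latter operator is defined on the range of $\mathcal S$
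and corresponds to the substitution $\q\to\q+\frac{\hbar}{2\lambda}\partial_\q$.

The additional factor $\kappa(\hat\bu)$ in (\ref{Qplus}) commutes with $\partial_t$, $\partial_\q$,
$\partial_\p$ and all the field operators. Its only effect is
\be \label{rule}
\kappa(\hat\bu)\,\p\,\kappa(\hat\bu)^{-1}=\p+\J,\qquad \J=\rmi\hbar\,(\nabla\ln\kappa)(\hat\bu).
\ee
Differentiating (\ref{example}), we find
\be \label{J}
\J=\frac{\hbar|e|B_*}{c}\Big(\frac12+\frac{\eta}{\rme^{\hat r}-\eta(1+\hat r)}\Big)\partial_\p,\qquad
\hat r=\frac{\hbar}{\ell}\sqrt{-\partial_\p^2}\,.
\ee
The operator in parentheses lies between $\frac12$ and $\frac12+\frac{\eta}{1-\eta}$.
Since $\J$ is parallel to $\partial_\p$, the term $\J\big([\tilde\B]_Q\times\partial_\p\big)$ vanishes.
We arrive at the exact equation
\begin{multline} \label{eqQ}
\Big\{\partial_t+\frac1m\Big(\p+\frac{\hbar\lambda}{2}\partial_\p+[\triangle\tilde\p]_Q\Big)
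\Big(\partial_\q+\frac ec\,[\tilde\B]_Q\times\partial_\p\Big)\\
+e[\tilde\E]_Q\,\partial_\p+\frac1m\,\J\,\partial_\q\Big\}\,Q_+(\q,\p,t)=0 .
\end{multline}
It contains only the field strengths. It differs from the equation of \cite{Kor} for $\Qg$ by the single
translation-invariant term $m^{-1}\J\partial_\q$.

The classical limit holds uniformly in the state. Let $Z_{t,s}$ be the flow of the Lorentz equations in the
variables $(\q,\p)$ from time $s$ to time $t$. Keep the fields, $\lambda$, $B_*$ and $\eta$ fixed as $\hbar\to0$.
{\it For every $f\in C_0^\infty(\mathbb R^6)$,
\be \label{limit}
\Big|\int f\,Q_+(t)\,d^3q\,d^3p-\int(f\circ Z_{t,0})\,Q_+(0)\,d^3q\,d^3p\Big|\le C\hbar,
\ee
where $C$ does not depend on $\hbar$, on the state or on the gauge.}

To show this we use the norm of Lions and Paul \cite{LP},
\[
|f|_{\mathcal A}=\int\frac{d^3\xi}{(2\pi)^3}\,\sup_\q\Big|\int f(\q,\p)\,\rme^{-\rmi\p\bxi}d^3p\Big| .
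\]
The Cauchy-Schwarz inequality gives $\int|w(\q,\bu)|d^3q\le1$, and hence
$|\int f\Wg|\le|f|_{\mathcal A}$ for all states. At $\bu=\hbar\bxi$, Taylor's formula shows that
$\tilde\E-\E$, $\tilde\B-\B$, $\triangle\tilde\p$ and $\partial_\q\triangle\tilde\p$ are
$O(\hbar^2\bxi^2)$ uniformly in $\q$.

The functions $f_s=f\circ Z_{t,s}$, $0\le s\le t$, form a bounded set in $C_0^\infty$ and solve the
Liouville equation. When (\ref{eqW}) is tested with $f_s$, only terms containing one of the four
quantities above remain, and their norms $|\cdot|_{\mathcal A}$ are $O(\hbar^2)$. Therefore
$\int f\Wg(t)-\int f_0\Wg(0)=O(\hbar^2)$.
Finally, $G$ is an even probability density with second moments $O(\hbar)$, and the norm is translation
invariant. Taylor's formula then gives $|G*f_s-f_s|_{\mathcal A}=O(\hbar)$, and (\ref{limit}) follows.

\section{Other types of smoothing of the gauge-independent Wigner function}

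The density $g$ of Section 2 is wider than the Gaussian in (\ref{Qg}), and its tails are heavier.
We now show that both features are necessary.

Consider first any admissible kernel (\ref{Gprod}) with $\int\p^2|g|\,d^3p<\infty$. After a shift of $\p$
we have $\kappa=1-\frac12\sum\Sigma_{jl}u_ju_l+o(\bu^2)$, and the covariance matrix of $g$ is
$\frac{\hbar\lambda}{2}I+\hbar^2\Sigma$. Fix $\z$, and choose right-handed orthonormal axes $\bn_j$ with
$e\B(\z)=|e\B(\z)|\,\bn_3$. The kernel $\kappa(\x-\y)\rme^{\rmi\Phi(\x,\y,\z)}$ differs from (\ref{crit})
by a factor $f(\x)\overline{f(\y)}$, so it is also $\succeq0$. We evaluate it on the two differences
$(\delta_{\z+s\bn_j}-\delta_\z)/s$, $j=1,2$, and let $s\to0$. By (\ref{Phi}),
\[
\begin{pmatrix}\Sigma_{11}&\Sigma_{12}-\rmi b/2\\ \Sigma_{12}+\rmi b/2&\Sigma_{22}\end{pmatrix}\ge0,
\qquad b=\frac{|e\B(\z)|}{\hbar c}.
\]
Hence $\max(\Sigma_{11},\Sigma_{22})\ge b/2$. Since $\z$ is arbitrary, {\it the largest eigenvalue of the
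covariance matrix of $g$ is at least}
\be \label{lower}
\frac{\hbar\lambda}{2}+\frac{\hbar|e|}{2c}\sup|\B| .
\ee
For a fixed field $\B\not\equiv0$ with nine bounded derivatives and for small $\hbar$, we may take
$B_*=\sup|\B|$ and $\eta=C_0\varepsilon=O(\hbar^{1/2})$ in (\ref{example}). The variance (\ref{var}) then
exceeds the bound (\ref{lower}) by only $O(\hbar^{3/2})$.

We turn to the tails. Now $G$ may be any real integrable function with unit integral. It need not be
positive or of the form (\ref{Gprod}). Let $g(\p)=\int G\,d^3q$, and consider the condition
\be \label{tail}
\int\rme^{\delta|\p|^\gamma}\,|g(\p)|\,d^3p<\infty\quad\mbox{for some }\delta>0 .
\ee
{\it For a continuous field $\B=\mathrm{rot}\,\A$ the following statements hold.
\begin{itemize}
\item[\rm(a)] An admissible kernel for which $|g|$ has finite moments of all orders exists if and only if
$\B$ is smooth and is bounded together with each of its derivatives.
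\item[\rm(b)] For $0<\gamma\le1$, an admissible kernel satisfying {\rm(\ref{tail})} exists if and only if
$\B$ is smooth and $\sup|\partial^\beta\B|\le C^{|\beta|+1}(|\beta|!)^{1/\gamma}$ for some $C$ and all $\beta$.
\item[\rm(c)] For $1<\gamma\le2$, such a kernel exists if and only if $\B$ is uniform.
\item[\rm(d)] For $\gamma>2$, such a kernel exists if and only if $\B\equiv0$.
\end{itemize}}
\noindent
In particular, in a non-uniform field no Gaussian is admissible, however wide it is.
Neither is any finite combination of Gaussians.

We first prove existence. In cases (a) and (b) we use (\ref{kappa}) with $\eta=1/2$ and with $\omega$
proportional to $\Omega$.

In case (a) take $\mu_n=t_1\cdots t_n$, where $1=t_1\ge t_2\ge\dots>0$ decrease so fast that the series
(\ref{eps}) converges for some $B_*$. Then increase $B_*$ until $C_0\varepsilon\le1/2$.
Since $M$ grows faster than any power, $\omega$ has all moments. The same is true of $g$, because
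$\int|\bk|^j\omega^{*n}\le n^j\int|\bk|^j\omega$ for $j\ge1$.

In case (b) take $\mu_n=(n!)^{1-1/\gamma}$. Then $\varepsilon\le CB_*^{-1}\sum_{n\ge1}(3C\ell)^n$,
which tends to zero as $B_*\to\infty$. The inequality $\sup_n\theta^n/n!\ge\frac12\rme^{\theta/2}$,
with $\theta=t^\gamma$, gives $M(t)\ge2^{-1/\gamma}\exp(t^\gamma/2\gamma)$. By dominated convergence,
$I_\delta=\int\rme^{\delta|\bk|^\gamma}\omega<2$ for small $\delta$. Since $|\bk|^\gamma$ is subadditive,
$\int\rme^{\delta|\bk|^\gamma}\omega^{*n}\le I_\delta^n$, and (\ref{tail}) follows.

In case (c) we have $\varepsilon=0$, and $\eta=0$ gives a Gaussian kernel. Existence in this case also
follows from \cite{MPR2}. In case (d), $\Wg$ is an ordinary Wigner function, and the convolution of two
Wigner functions is nonnegative. It suffices to take for $G$ the Wigner function of a state whose momentum
wave function lies in $C_0^\infty$.

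To prove necessity we put $\hbar=1$ and $\bb=e\B/c$. Integration of (\ref{Ugen}) over $\q$ at $\p=0$ shows that
every admissible kernel satisfies
\[
\check g(\x-\y)\,\rme^{\rmi\Gamma(\x,\y)}\succeq0 .
\]
This kernel is therefore the Gram kernel $\langle v_\x|v_\y\rangle$ of unit vectors in some Hilbert space.
The projectors $P(\x)=|v_\x\rangle\langle v_\x|$ obey
\begin{gather}
\Tr\,P(\x)P(\y)=|\check g(\x-\y)|^2, \label{two}\\
\Tr\,P(\x)P(\y)P(\z)=D\,\rme^{\rmi\Phi(\x,\y,\z)},\qquad
D=\check g(\x-\y)\,\check g(\y-\z)\,\check g(\z-\x). \label{three}
\end{gather}
The field does not enter (\ref{two}), so the regularity of $P$ is fixed by $g$ alone.
The Bargmann invariant \cite{Barg} in (\ref{three}) then transfers this regularity to the field.

The function $|\check g|^2$ is the Fourier transform of $h(\p)=\int g(\p+\p')g(\p')d^3p'$.
By (\ref{two}) and Bochner's theorem, $h\ge0$. The density $h$ inherits from $|g|$ the finiteness of moments
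and the condition (\ref{tail}), with a smaller $\delta$. By (\ref{two}), the correspondence
$\rme^{\rmi\p\x}\mapsto P(\x)$ extends to a linear isometry from the closed span of these exponentials in
$L^2(h\,d^3p)$ into the Hilbert-Schmidt operators. Consequently, if the moment of order $2n$ is finite,
then $P$ is $n$ times continuously differentiable and
\be \label{dP}
\|\partial^\beta P(\x)\|_{\rm HS}^2=\int\p^{2\beta}\,h(\p)\,d^3p,\qquad|\beta|\le n .
\ee

Let $n\ge1$, put $\x=\z+s\bn_j$ and $\y=\z+s\bn_l$ in (\ref{three}), and let $s\to0$.
The imaginary part of the left side, multiplied by $2\rmi$, equals
$\Tr\,[P(\x)-P(\z),P(\y)-P(\z)]P(\z)$. On the right side $D\to1$ and $\mathrm{Im}D=o(s^2)$, because the linear
terms of $\ln D$ cancel and its quadratic terms are real. Also
$\Phi=-\frac{s^2}{2}\bb(\z)[\bn_j\times\bn_l]+o(s^2)$. Thus the field is the Berry curvature of $P$, in the
form given in \cite{ASS}:
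\be \label{berry}
\bb\,[\bn_j\times\bn_l]=\rmi\,\Tr\,P\,[\partial_jP,\partial_lP] .
\ee
The trace of a triple product is bounded by the product of the Hilbert-Schmidt norms.
By (\ref{dP}) and (\ref{berry}), a finite moment of order $2n$ forces $\B$ to be bounded together with its
derivatives up to order $n-1$. This proves (a). Under (\ref{tail}) with $\gamma\le1$, formula (\ref{dP}) gives
$\|\partial^\beta P\|_{\rm HS}\le C^{|\beta|+1}(|\beta|!)^{1/\gamma}$. The Leibniz rule applied to
(\ref{berry}) then proves (b).

For $\gamma>1$ we use an argument with entire functions, of the kind familiar from the theorems of Cram\'er
and Marcinkiewicz \cite{Lukacs}. By (\ref{tail}) and Young's inequality, $\check g$ and the
$L^2(h\,d^3p)$-valued function $\x\mapsto\rme^{\rmi\p\x}$ extend to entire functions on $\mathbb C^3$
bounded by $C\exp(C|\x|^{\gamma'})$, where $\gamma'=\gamma/(\gamma-1)$.
The isometry gives the same extension for $P$. By (\ref{berry}), $\bb$ is entire as well.
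For real $\z,\bxi,\bxi'$ the function
\be \label{theta}
\vartheta(\tau)=\Phi(\z+\tau\bxi,\z+\tau\bxi',\z)
=\tau^2\,[\bxi'\times\bxi]\int_0^1\!ds\int_0^{1-s}\!ds'\;\bb\big(\z+\tau(s\bxi+s'\bxi')\big)
\ee
is therefore entire in $\tau$.

By (\ref{three}), $\rme^{\rmi\vartheta}$ is the quotient of two entire functions of $\tau$ of order at most
$\gamma'$, and the denominator $D$ equals one at $\tau=0$. An entire quotient of such functions again has
order at most $\gamma'$. By Hadamard's factorization theorem, $\vartheta$ is then a polynomial of degree at most
$\gamma'$ (see \cite{Levin} for both facts). If $\gamma>2$, this degree is less than two, so the coefficient of
$\tau^2$ in (\ref{theta}) vanishes and $\bb\equiv0$. This proves (d).

For any $\gamma>1$ the field is bounded on $\mathbb R^3$, so $|\vartheta|\le C\tau^2$ for real $\tau$, and the
degree is at most two. The vanishing of the coefficient of $\tau^3$ means that
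\[
[\bxi'\times\bxi]\,\big((\bxi+\bxi')\nabla\big)\bb(\z)=0\qquad\mbox{for all }\bxi,\bxi' .
\]
The part linear in $\bxi'$ gives $\bxi\times(\bxi\nabla)\bb(\z)=0$. Every nonzero vector is thus an eigenvector of
the Jacobian matrix of $\bb$, so this matrix is a multiple of the identity. Its trace is
$\mathrm{div}\,\bb=0$. Hence $\bb$ is constant, which proves (c).

\section{Conclusion}

We have constructed a gauge-independent Husimi function (\ref{Qplus}) of the position and the kinetic
momentum which is a probability density for every state, in any magnetic field that is bounded together with nine
derivatives. It has the positive dequantizer (\ref{Uk}) and the quantizer (\ref{quant}). It obeys the exact
equation (\ref{eqQ}), and it follows the classical flow with a weak error $O(\hbar)$ that is uniform in the state.
For the given Gaussian smoothing in position, its momentum variance is asymptotically the least possible.

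We have also shown that Gaussian smoothing cannot give positivity in a non-uniform field.
Statements (a)--(d) give the exact relation between the regularity of the field and the possible rates of
faster-than-power decay of the smoothing kernel.

For power tails the exact relation is not determined here. A field with $n\ge7$ bounded derivatives admits,
by (\ref{M}) and (\ref{kappa}), a kernel with finite moments of all orders below $n-6$, while a finite moment of
order $2n$ was shown to require $n-1$ bounded derivatives. The numerical value of $C_0$ has not been computed.

\end{document}
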